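\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newcommand{\UF}{\operatorname{UConf}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sw}{\'Swi\k{a}tkowski}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Tree braid groups and exterior face rings\\ via projections to stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gonz\'alez and Hoekstra-Mendoza proved that the cohomology ring of the $n$-strand braid group of a binary tree $T$, and more generally of a tree with binary core, is the exterior face ring of an explicit simplicial complex $K_nT$. We give a short proof that uses no discrete Morse theory. The faces of $K_nT$ index a family of tori, and projecting these tori to the stars of the essential vertices shows that each product of generators is either zero or dual to one torus. The same tori recover the cup-product basis for an arbitrary tree.
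\end{abstract}

\section{Main results}\label{main}

Let $T$ be a finite tree with at least one edge, and let $n\geq0$. The space $\UF_nT$ of $n$-element subsets of $T$ is aspherical (\cite{Abrams,Ghrist}), so it has the cohomology ring of its fundamental group $B_nT$, the $n$-strand braid group of $T$. A vertex $x$ of $T$ is \emph{essential} if its degree $d(x)$ is at least $3$, and $T$ is \emph{binary} if no degree exceeds $3$. Given a commutative ring $R$ with $1$ and a finite simplicial complex $K$, the \emph{exterior face ring} $\Lambda_R(K)$ is obtained from the exterior $R$-algebra on the vertices of $K$, placed in degree one, by killing every product of vertices that do not form a face.

Farley \cite{Farley1} computed the homology of $B_nT$ with the discrete gradient field of \cite{FS1}, and later gave a presentation of the cohomology ring \cite{Farley2}. Farley and Sabalka conjectured that the mod $2$ cohomology is an exterior face ring \cite[Conjecture~5.7]{FS2}, and Sabalka \cite{Sabalka} confirmed this for $n=4,5$. For general $n$, Gonz\'alez and Hoekstra-Mendoza introduced the \emph{$n$-interaction complex} $K_nT$ (Definition~\ref{complex} below) and proved:

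\begin{theorem}[{\cite[Theorem~1.1]{GH}}]\label{binary}
If $T$ is a binary tree, then $H^*(B_nT;R)\cong\Lambda_R(K_nT)$ as graded $R$-algebras, for every $n$ and every commutative ring $R$ with $1$.
\end{theorem}

Their argument multiplies Morse cocycles by analyzing upper and lower gradient paths. It then changes basis to remove unwanted products, and controls the new products by an induction on the nesting of essential vertices. Here we give a short proof of Theorem~\ref{binary} and of its two generalizations in \cite{GH}, Theorems~\ref{core} and~\ref{general} below. Apart from asphericity, the only result on configuration spaces that we use is \Sw's cubical model.

The idea is to choose the homology basis first. Suppose $T$ is binary and $W$ is a set of essential vertices. Let two particles circle each other at every point of $W$, and park the others in the components of $T\setminus W$. This describes a torus in $\UF_nT$. An observer at $x\in W$, who only counts the particles in each direction, sees a circle in the configuration space of a star. Such circles form a basis for the first homology of that space, and a torus is determined by its circles. So a product of dual basis classes detects at most one torus, and the inequalities defining $K_nT$ say exactly that it detects one. A rank count shows that the tori are a basis, which finishes the proof.

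\begin{remark}
Several ingredients have appeared before. The algebraic form of \Sw's model, its reduction and the star cycles are taken from An, Drummond-Cole and Knudsen \cite{ADK}. The ranks in Proposition~\ref{rank} are known (\cite{Farley1,MS,Ramos}), and An and Kim \cite{AK} construct homology bases from products of star cycles. Counting particles by direction underlies the cocycles of \cite{GH,Sabalka}, and maps that collapse subgraphs are used in \cite{CL}. Detecting tori by products of one-dimensional classes is a familiar device in topological complexity (\cite{Farber,Knudsen}).

The closest work in method is that of An \cite{An}. It uses a change of edge variables and the K\"unneth formula across a cut edge (Lemma~2.4 there). It also obtains cup-product bases, for trees with loops attached, from a triangular pairing with tori (Section~5 there); our Section~\ref{one} is an argument of that kind. That paper concerns generation in degree one, and refers for exterior face presentations to a separate preprint, which we have not seen. The point of the present proof is that, for trees with binary core, the pairing can be made diagonal and can be computed on non-faces as well, so that it also gives all the relations.
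\end{remark}

We now fix notation and define $K_nT$. Erase the vertices of degree $2$, and write $V$ for the set of essential vertices and $E$ for the set of open edges. Choose a planar embedding of $T$ and a root of degree $1$, and let $e_*$ be the edge at the root. For $x\in V$, the components of $T\setminus\{x\}$ are the \emph{$x$-directions}. They are numbered $0,\ldots,d(x)-1$ in cyclic order, with the root in direction $0$. Let $e_{x,u}$ be the edge at $x$ in direction $u$. For $W\subseteq V$ and $x\in W$, let $C_{x,u}$ be the component of $T\setminus W$ containing $e_{x,u}$, and let $C_*$ be the one containing $e_*$. Each component other than $C_*$ is $C_{x,u}$ for exactly one pair with $x\in W$ and $u>0$.

\begin{definition}[{\cite[Section~1]{GH}}]\label{complex}
A \emph{vertex of $K_nT$ over $x\in V$} is a triple $\nu=(x,j,\ell)$, where $1<j<d(x)$ and $\ell=(\ell_0,\ldots,\ell_{d(x)-1})$ is a vector of non-negative integers with sum $n-1$, such that $\ell_u>0$ for some $0<u<j$.

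A \emph{family over $W\subseteq V$} is a set $\sigma=\{(x,j_x,\ell_x)\}_{x\in W}$ of vertices, one over each point of $W$. For a component $C$ of $T\setminus W$, put
\begin{equation}\label{c}
c_\sigma(C)=n-\sum_{(x,u)\,:\,C_{x,u}=C}(n-\ell_{x,u}).
\end{equation}
The family \emph{interacts} if $c_\sigma(C)\geq0$ for all $C$. It is a \emph{face} of $K_nT$ if, in addition, for each $x\in W$ there is $0<u<j_x$ with $c_\sigma(C_{x,u})>0$.
\end{definition}

In \cite{GH} the vertex $(x,j,\ell)$ is written $\langle k,x,p,q\rangle$, with $k=\ell_0$, $p=(\ell_1,\ldots,\ell_{j-1})$ and $q=(\ell_j,\ldots,\ell_{d(x)-1})$. The inequality imposed there on a component $C$ is $c_\sigma(C)\geq0$.

The tree $T$ has \emph{binary core} if, for each $x\in V$, at most two of the $x$-directions other than $0$ contain essential vertices. As in \cite[Section~6]{GH}, such a tree is embedded so that
\begin{equation}\label{adapted}
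\text{for each $x\in V$, the $x$-directions $1,\ldots,d(x)-3$ contain no essential vertex.}
\end{equation}
This condition is empty for binary trees, so Theorem~\ref{binary} is a special case of the next result.

\begin{theorem}[{\cite[Theorem~6.4]{GH}}]\label{core}
If $T$ has binary core and is embedded as in~\eqref{adapted}, then $H^*(B_nT;R)\cong\Lambda_R(K_nT)$ as graded $R$-algebras.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.7]{GH}}]\label{general}
For any tree $T$ there are classes $\phi_\nu\in H^1(B_nT;R)$, indexed by the vertices of $K_nT$, such that the products $\phi_\sigma=\prod_{\nu\in\sigma}\phi_\nu$ over the faces $\sigma$ form an $R$-basis of $H^*(B_nT;R)$. Moreover, $\phi_\nu\phi_{\nu'}=0$ if $\nu$ and $\nu'$ lie over the same point, and $\phi_\sigma=0$ if $\sigma$ is a family that does not interact.
\end{theorem}

The formula for weakly interacting products in \cite[Theorem~5.1]{GH}, on which the original proof of Theorem~\ref{core} rests, is neither used nor rederived here.

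We will see that $H_*(B_nT;\Z)$ is free of finite rank. Hence $H^*(B_nT;\Z)$ is its dual, and $H^*(B_nT;R)\cong H^*(B_nT;\Z)\otimes R$ as rings. We therefore use integer coefficients from now on.

\section{Preliminaries}\label{prelim}

We recall the cubical model, and then construct the maps through which all cup products will be computed. Fix a total order on $V$. Products indexed by subsets of $V$ are taken in this order.

\subsection{\Sw's cube complex}

The \emph{symbols} of $T$ are its edges, its essential vertices, and the half-edges $h_{x,u}$, where $h_{x,u}$ is the end of $e_{x,u}$ at $x\in V$. A \emph{cube} is a monomial $Q$ of degree $n$ in the symbols which has, for each $x\in V$, at most one factor from the list $x,h_{x,0},\ldots,h_{x,d(x)-1}$. Its \emph{support} is the set $W$ of those $x$ at which it has a half-edge. Regard $Q$ as a copy of $[0,1]^W$, oriented by the order of $V$. If $h_{x,u}$ occurs in $Q$, the facets where the $x$-coordinate is $0$ and $1$ are the cubes obtained by replacing $h_{x,u}$ with $x$ and with $e_{x,u}$, respectively. Call the resulting cube complex $X$.

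\begin{theorem}[{\Sw\ \cite[Section~1]{Sw}}]
The complex $X$ embeds in $\UF_nT$ as a deformation retract.
\end{theorem}

Let $S_x$ be the complex of free $\Z[E]$-modules with basis $1,x$ in degree $0$, basis $h_{x,0},\ldots,h_{x,d(x)-1}$ in degree $1$, and differential $\partial h_{x,u}=e_{x,u}-x$. Let $S=\bigotimes_{x\in V}S_x$, the tensor product being over $\Z[E]$. Give every symbol \emph{weight} one. By construction, the cellular chain complex of $X$ is the weight $n$ part of $S$.

For $0<u<d(x)$ put
\[
y_{x,u}=e_{x,u}-e_{x,0},\qquad g_{x,u}=h_{x,u}-h_{x,0},\qquad\text{so that}\quad\partial g_{x,u}=y_{x,u}.
\]
For $0<i<j<d(x)$, the \emph{star cycle}
\begin{equation}\label{star}
\alpha_x^{ij}=y_{x,i}\,g_{x,j}-y_{x,j}\,g_{x,i}
\end{equation}
is a $1$-cycle of weight $2$. It describes two particles exchanging places at $x$.

\subsection{Projections to stars}

For $x\in V$, let $X_x$ be the cube complex of $n$ particles on the star with center $x$ and edges $e_{x,u}$. It is a graph. Its $1$-cells are the monomials $e_x^a\,h_{x,u}$ of degree $n$, where $e_x^a=\prod_v e_{x,v}^{a_v}$.

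Every symbol of $T$ other than $x$ and the $h_{x,u}$ lies in some $x$-direction $v$. Replacing each such symbol by the corresponding $e_{x,v}$ turns a cube $Q$ of $X$ into a cell $\rho_xQ$ of $X_x$. Map $Q$ onto $\rho_xQ$ by the $x$-coordinate if $x$ is in the support of $Q$, and by the constant map otherwise. For $z\neq x$, the symbols $z$, $h_{z,u}$ and $e_{z,u}$ lie in the same $x$-direction. So these maps agree on common faces and define a cellular map
\[
\rho_x\colon X\to X_x.
\]
Since $X_x$ is a graph,
\begin{equation}\label{same}
\rho_x^*\omega\cdot\rho_x^*\omega'=0\qquad\text{for all }\omega,\omega'\in H^1(X_x).
\end{equation}

\begin{lemma}\label{product}
Let $W\subseteq V$ have $m$ elements, and let $\omega_x$ be a cellular $1$-cochain on $X_x$ for each $x\in W$. Up to sign, $\prod_{x\in W}\rho_x^*[\omega_x]$ is represented by the cocycle whose value on an $m$-cube $Q$ is $\prod_{x\in W}\omega_x(\rho_xQ)$ if $Q$ has support $W$, and is $0$ otherwise.
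\end{lemma}

\begin{proof}
The product is the pull-back of the cross product of the $[\omega_x]$ along the cellular map $(\rho_x)_{x\in W}\colon X\to\prod_{x\in W}X_x$. This map carries a cube $Q$ with support $W$ homeomorphically onto the cell $\prod_x\rho_xQ$, preserving orientation. It carries every other $m$-cube into the $(m-1)$-skeleton.
\end{proof}

\section{Faces and tori}\label{tori}

In this section $T$ is arbitrary. We attach a cycle to each face of $K_nT$, evaluate products on it, and check that the number of faces is the rank of the homology.

Fix $W\subseteq V$, and call the points of $W$ and the components of $T\setminus W$ \emph{pieces}. A \emph{distribution} assigns an integer to each piece, with total $n$. Its \emph{view} from $x\in W$ is the vector $a_x\in\Z^{d(x)}$ whose entry $a_{x,u}$ is the total over the pieces in $x$-direction $u$.

\begin{lemma}\label{views}
Any vectors $a_x\in\Z^{d(x)}$, $x\in W$, are the views of exactly one distribution $c$, namely
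\[
c(x)=n-\sum_u a_{x,u},\qquad c(C)=n-\sum_{(x,u)\,:\,C_{x,u}=C}(n-a_{x,u}).
\]
\end{lemma}

\begin{proof}
The set $T\setminus\{x\}$ is the disjoint union of the $x$-directions. The set $T\setminus C$ is the disjoint union, over the pairs $(x,u)$ with $C_{x,u}=C$, of the complements of the $x$-directions $u$. Hence the formulas recover any distribution from its views, even if rational values are allowed. There are $1+\sum_{x\in W}d(x)$ pieces, so rational distributions and rational systems of views form affine spaces of equal dimension. The injective affine map between them is thus bijective, and its inverse has integer coefficients.
\end{proof}

Comparing with~\eqref{c}, we see that $c_\sigma$, extended by the value $1$ on $W$, is the distribution with views $\ell_x$. (Deleting a vertex from $\sigma$ merges some pieces and adds their values. This is why $K_nT$ is a simplicial complex.)

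Let $\sigma=\{(x,j_x,\ell_x)\}_{x\in W}$ be a face. For $x\in W$, let $i_x$ be the least $u>0$ with $c_\sigma(C_{x,u})>0$, so that $i_x<j_x$. Move one unit from $C_{x,i_x}$ to $x$, for every $x\in W$. The components $C_{x,i_x}$ are distinct, so the result is a non-negative distribution $t$. It equals $2$ on $W$ and vanishes on $C_{x,u}$ for $0<u<i_x$. The move at $z\neq x$ stays inside one $x$-direction, so
\begin{equation}\label{view}
\text{the view of $t$ from $x$ is }\ell_x-\epsilon_{i_x},
\end{equation}
where $\epsilon_u$ denotes the $u$-th unit vector. Set
\[
f_\sigma=e_*^{\,t(C_*)}\prod_{x\in W,\;u>0}e_{x,u}^{\,t(C_{x,u})},
\qquad
\tau_\sigma=f_\sigma\prod_{x\in W}\alpha_x^{i_xj_x}.
\]
Then $\tau_\sigma$ is a $|W|$-cycle of $X$, which we call the \emph{torus} of $\sigma$.

\begin{lemma}\label{faces}
The rule $\sigma\mapsto((i_x,j_x)_{x\in W},f_\sigma)$ is a bijection from the faces over $W$ to the choices of integers $0<i_x<j_x<d(x)$, $x\in W$, together with a monomial of degree $n-2|W|$ in $e_*$ and the $e_{x,u}$ with $x\in W$ and $u\geq i_x$.
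\end{lemma}

\begin{proof}
Such a choice records a non-negative distribution equal to $2$ on $W$. Move one unit back from each $x$ to $C_{x,i_x}$, and call the result $c$. Then $i_x$ is the least $u>0$ with $c(C_{x,u})>0$. The view $\ell_x$ of $c$ is non-negative, has sum $n-1$, and has $\ell_{x,i_x}>0$, so $(x,j_x,\ell_x)$ is a vertex. By Lemma~\ref{views} these vertices form a family $\sigma$ with $c_\sigma=c$, which is therefore a face. The two constructions are mutually inverse.
\end{proof}

\begin{example}
Let $T$ be binary, with one essential vertex adjacent to the other three, and let $n=4$. By Lemma~\ref{faces}, $K_4T$ has six vertices over each essential vertex, one edge over each pair of them, and no larger face. The central essential vertex sees the others in three different directions, while an outer one sees them all in the same direction. So $K_4T$ consists of a hollow triangle, a pendant edge at each of its corners, and $18$ isolated vertices. This agrees with the computation in \cite{FS2}.
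\end{example}

\begin{proposition}\label{pairing}
Let $\sigma$ be a face over $W$. Let $W'\subseteq V$ with $|W'|=|W|$, and let $\omega_x\in H^1(X_x)$ for $x\in W'$. The value of $\prod_{x\in W'}\rho_x^*\omega_x$ on $\tau_\sigma$ is $0$ if $W'\neq W$. If $W'=W$, it is
\[
\pm\prod_{x\in W}\big\langle\omega_x,\;e_x^{\ell_x-\epsilon_{i_x}}\alpha_x^{i_xj_x}\big\rangle.
\]
\end{proposition}

\begin{proof}
Expand $\tau_\sigma$ by choosing one term $\pm e_{x,u}h_{x,v}$ from each factor $\alpha_x^{i_xj_x}$. Each resulting cube has support $W$. The term chosen at $z\neq x$ consists of two symbols in the $x$-direction of $z$, matching the value $t(z)=2$. By~\eqref{view}, $\rho_x$ therefore sends the cube to $e_x^{\ell_x-\epsilon_{i_x}}$ times the term chosen at $x$, whatever the other choices are. Apply Lemma~\ref{product} and sum over all choices.
\end{proof}

For a vertex $\nu=(x,j,\ell)$, let $i(\nu)$ be the least $u>0$ with $\ell_u>0$, and define the $1$-cycle
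\[
\gamma_\nu=e_x^{\ell-\epsilon_{i(\nu)}}\alpha_x^{i(\nu)j}\quad\text{of }X_x.
\]

\begin{proposition}\label{rank}
\begin{enumerate}
\item[(a)] $H_m(X)$ is free, and its rank is the number of faces of $K_nT$ with $m$ vertices.
\item[(b)] The cycles $\gamma_\nu$, with $\nu$ over $x$, form a basis of $H_1(X_x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The complex $S_x$ is the direct sum of the contractible complex spanned by $h_{x,0}$ and $e_{x,0}-x$, and the complex spanned by $1$ and the $g_{x,u}$. We may discard the first summand. Each edge other than $e_*$ is $e_{x,u}=e_{x,0}+y_{x,u}$ for exactly one pair with $u>0$, and $e_{x,0}$ is nearer to the root. So $\Z[E]$ is the polynomial ring on $e_*$ and the $y_{x,u}$. What remains of $S$ is thus the tensor product \emph{over $\Z$}
\[
\Z[e_*]\otimes\bigotimes_{x\in V}L_x,\qquad
L_x=\Big(\bigoplus_{u>0}P_x\,g_{x,u}\xrightarrow{\ \partial\ }P_x\Big),\qquad
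P_x=\Z[y_{x,1},\ldots,y_{x,d(x)-1}].
\]

Consider one factor $L_x$, and omit the subscript $x$. In degree $1$ it has a $\Z$-basis consisting of the elements $(\mu/y_u)g_u$, where $\mu$ is a monomial in the $y$'s divisible by $y_u$, and the boundary of this element is $\mu$. Hence $H_0(L_x)=\Z$, and $H_1(L_x)$ has as a basis the differences
\[
\frac{\mu}{y_j}\,g_j-\frac{\mu}{y_i}\,g_i=\frac{\mu}{y_iy_j}\,\alpha^{ij},
\]
where $y_i$ is the first variable dividing $\mu$ and $y_j$ is any later one dividing $\mu$. For given $i<j$, the coefficient $\mu/y_iy_j$ runs over all monomials in the $y_u$ with $u\geq i$.

By the K\"unneth formula, $H_*(S)$ has a basis consisting of the products $\prod_{x\in W}\alpha_x^{i_xj_x}$, each multiplied by every monomial in $e_*$ and the $y_{x,u}$ with $x\in W$ and $u\geq i_x$. In weight $n$ the monomial has degree $n-2|W|$, so (a) follows from Lemma~\ref{faces}.

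For the star at $x$ we have $e_*=e_0$ and $\Z[e_0,y_i,y_{i+1},\ldots]=\Z[e_0,e_i,e_{i+1},\ldots]$. So the monomials multiplying $\alpha^{ij}$ may be taken in $e_0,e_i,e_{i+1},\ldots$ instead. The resulting basis in weight $n$ consists of the $\gamma_\nu$, which proves (b).
\end{proof}

Part (a) will be used as follows. Suppose that classes in $H^m(X)$, indexed by the faces with $m$ vertices, pair with the tori of these faces by a matrix of determinant $\pm1$. Then the classes form a basis of $H^m(X)$ and the tori form a basis of $H_m(X)$, because that determinant is the product of the integer determinants expressing the two systems in a pair of dual bases.

\section{Cup products I: Arbitrary trees}\label{one}

This section is not needed for Theorems~\ref{binary} and~\ref{core}.

\begin{proof}[Proof of Theorem~\ref{general}]
For $\nu=(x,j,\ell)$, let $\phi_\nu$ be the pull-back under $\rho_x$ of the class dual to the $1$-cell $e_x^\ell h_{x,j}$. Products over the same point vanish by~\eqref{same}.

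Let $\sigma$ be a family over $W$ with $\phi_\sigma\neq0$. By Lemma~\ref{product}, there is a cube $Q$ with support $W$ such that $\rho_xQ=e_x^{\ell_x}h_{x,j_x}$ for all $x\in W$. Count the factors of $Q$ in each piece, with $h_{x,j_x}$ counted at $x$. This gives a non-negative distribution with views $\ell_x$, which is $c_\sigma$ by Lemma~\ref{views}. So $\sigma$ interacts.

Define the \emph{height} of a $1$-cell $e_x^ah_{x,u}$ to be $nu-a_0$, and note that $0\leq a_0<n$. The height of a face $\sigma$ is the sum of the heights of its cells $e_x^{\ell_x}h_{x,j_x}$. Omitting the subscript $x$, formula~\eqref{star} gives
\[
e^{\ell-\epsilon_i}\alpha^{ij}=e^\ell h_j-e^{\ell-\epsilon_i+\epsilon_0}h_j+(\text{terms containing $h_i$ or $h_0$}),
\]
and the first term is strictly higher than all the others. By Proposition~\ref{pairing}, $\langle\phi_\sigma,\tau_\sigma\rangle=\pm1$, while $\langle\phi_{\sigma'},\tau_\sigma\rangle=0$ for any other face $\sigma'$ of the same size whose height is at least that of $\sigma$. The pairing matrix is thus triangular with diagonal entries $\pm1$, and the $\phi_\sigma$ form a basis by Proposition~\ref{rank}(a).
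\end{proof}

\section{Cup products II: Trees with binary core}\label{two}

\begin{proof}[Proof of Theorems~\ref{binary} and~\ref{core}]
Let $\{\gamma_\nu^*\}$ be the basis of $H^1(X_x)$ dual to the one in Proposition~\ref{rank}(b). Put $\omega_\nu=\rho_x^*\gamma_\nu^*$ for $\nu$ over $x$, and $\omega_\sigma=\prod_{\nu\in\sigma}\omega_\nu$ for a family $\sigma$.

Let $\sigma$ be a face with vertices $\nu_x=(x,j_x,\ell_x)$. We claim that $i_x=i(\nu_x)$. Both numbers lie between $1$ and $d(x)-2$, which settles the binary case. In general, \eqref{adapted} shows that for $0<u\leq d(x)-3$ the component $C_{x,u}$ is the whole $x$-direction $u$, so that $c_\sigma(C_{x,u})=\ell_{x,u}$. Thus the two numbers agree if either is at most $d(x)-3$, and otherwise both equal $d(x)-2$.

By the claim, the cycles appearing in Proposition~\ref{pairing} are the basis elements $\gamma_{\nu_x}$. Therefore, for every family $\sigma'$ of the same size as $\sigma$, \emph{whether or not it is a face},
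\begin{equation}\label{delta}
\langle\omega_{\sigma'},\tau_\sigma\rangle=
\begin{cases}\pm1,&\text{if }\sigma'=\sigma;\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
Letting $\sigma'$ run over the faces and using Proposition~\ref{rank}(a), we find that the $\omega_\sigma$ form a basis of $H^*(X)$ and that the $\tau_\sigma$ form a basis of $H_*(X)$. If a family $\sigma'$ is not a face, then by~\eqref{delta} the class $\omega_{\sigma'}$ vanishes on this homology basis, so $\omega_{\sigma'}=0$. Squares, and all other products with two factors over the same point, vanish by~\eqref{same}. Hence $\nu\mapsto\omega_\nu$ defines a graded ring homomorphism
\[
\Lambda_\Z(K_nT)\longrightarrow H^*(X)\cong H^*(B_nT;\Z).
\]
It takes the basis of face monomials to a basis, so it is an isomorphism. Tensoring with $R$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abrams}
A.~D. Abrams.
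\newblock {\em Configuration spaces and braid groups of graphs}.
\newblock Ph.D. thesis, University of California, Berkeley, 2000.

\bibitem{An}
B.~H. An.
\newblock Degree-one generation of the cohomology rings of graph configuration spaces.
\newblock arXiv:2612.14379, 2026.

\bibitem{ADK}
B.~H. An, G.~C. Drummond-Cole, and B.~Knudsen.
\newblock Subdivisional spaces and graph braid groups.
\newblock {\em Doc. Math.}, 24:1513--1583, 2019.

\bibitem{AK}
B.~H. An and J.~S. Kim.
\newblock Hilbert polynomials of configuration spaces over graphs of circumference at most~1.
\newblock arXiv:2505.24416, 2025.

\bibitem{CL}
S.~Chettih and D.~L\"utgehetmann.
\newblock The homology of configuration spaces of trees with loops.
\newblock {\em Algebr. Geom. Topol.}, 18(4):2443--2469, 2018.

\bibitem{Farber}
M.~Farber.
\newblock Configuration spaces and robot motion planning algorithms.
\newblock arXiv:1701.02083, 2017.

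\bibitem{Farley1}
D.~Farley.
\newblock Homology of tree braid groups.
\newblock In {\em Topological and asymptotic aspects of group theory}, Contemp. Math. 394, pages 101--112. Amer. Math. Soc., 2006.

\bibitem{Farley2}
D.~Farley.
\newblock Presentations for the cohomology rings of tree braid groups.
\newblock In {\em Topology and robotics}, Contemp. Math. 438, pages 145--172. Amer. Math. Soc., 2007.

\bibitem{FS1}
D.~Farley and L.~Sabalka.
\newblock Discrete Morse theory and graph braid groups.
\newblock {\em Algebr. Geom. Topol.}, 5:1075--1109, 2005.

\bibitem{FS2}
D.~Farley and L.~Sabalka.
\newblock On the cohomology rings of tree braid groups.
\newblock {\em J. Pure Appl. Algebra}, 212(1):53--71, 2008.

\bibitem{Ghrist}
R.~Ghrist.
\newblock Configuration spaces and braid groups on graphs in robotics.
\newblock In {\em Knots, braids, and mapping class groups}, AMS/IP Stud. Adv. Math. 24, pages 29--40. Amer. Math. Soc., 2001.

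\bibitem{GH}
J.~Gonz\'alez and T.~Hoekstra-Mendoza.
\newblock Cohomology ring of tree braid groups and exterior face rings.
\newblock {\em Trans. Amer. Math. Soc. Ser. B}, 9:1065--1101, 2022.
\newblock Numbering as in arXiv:2106.13355.

\bibitem{Knudsen}
B.~Knudsen.
\newblock Farber's conjecture and beyond.
\newblock arXiv:2402.03022, 2024.

\bibitem{MS}
T.~Maci\k{a}\.zek and A.~Sawicki.
\newblock Homology groups for particles on one-connected graphs.
\newblock {\em J. Math. Phys.}, 58(6):062103, 2017.

\bibitem{Ramos}
E.~Ramos.
\newblock Stability phenomena in the homology of tree braid groups.
\newblock {\em Algebr. Geom. Topol.}, 18(4):2305--2337, 2018.

\bibitem{Sabalka}
L.~Sabalka.
\newblock On rigidity and the isomorphism problem for tree braid groups.
\newblock {\em Groups Geom. Dyn.}, 3(3):469--523, 2009.

\bibitem{Sw}
J.~\Sw.
\newblock Estimates for homological dimension of configuration spaces of graphs.
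\newblock {\em Colloq. Math.}, 89(1):69--79, 2001.

\end{thebibliography}

\end{document}
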